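\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\CFL}{\mathcal{CFL}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title{$L$--space links and the Poincar\'e sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study algebraically split links in homology spheres such that $+1$ surgery on every sublink is an $L$--space. If the exterior is irreducible, there are at most four components. With at most three, the only nontrivial examples are the trefoil, the Whitehead link, the Borromean rings, and their duals in the Poincar\'e sphere. We construct an example with four components. Its Alexander polynomial is zero, so the fibering theorem for $L$--space knots fails for $L$--space links in the Poincar\'e sphere and for generalized $L$--space links in $S^3$. We also prove a conjecture of Gorsky, Lidman, Liu and Moore, and give an $L$--space link in $S^3$ with a non-fibered top-dimensional Thurston face.
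\end{abstract}

\maketitle

\section{Introduction}

Knots with $L$--space surgeries are rigid, both algebraically and topologically. Gorsky and N\'emethi \cite{GN} extended the algebraic side to links. They attached to an $L$--space link a weight function, which for a plane curve singularity is the Hilbert function, and related its lattice homology to link Floer homology. This relation was developed further in \cite{Liu,BLZ,CZZ,HSZ}.

On the topological side there are two basic theorems. By Ghiggini \cite{Gh}, the trefoil is the only nontrivial knot in $S^3$ whose $+1$ surgery is an $L$--space. By Ni \cite{Ni1}, an $L$--space knot with irreducible exterior in a homology sphere is fibered. Gorsky, Lidman, Liu and Moore \cite{GLLM} proved analogues of the first theorem for Brunnian links and for two components, and conjectured one for three components. As for the second, an $L$--space link need not have a fibered Seifert surface \cite{Liu}. However, Agol \cite{Ag} observed that all known examples have fibered exterior, and proved this for non-split alternating chainmail links. In this paper we show that {\it Ghiggini's theorem extends to links, with a new case in four components, and this case shows that Ni's theorem does not extend}.

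We consider the $2^r$ homology spheres obtained by $+1$ surgery on the sublinks of an $r$--component link. If all are $L$--spaces, the weight function reduces to a function on the vertices of a cube, where it agrees with the Casson invariant. Its differences are then quadratic polynomials with values in $\{0,1\}$, whose quadratic coefficients are squares. A splitting criterion shows that they depend on all their variables, and very few polynomials have these properties. One of them corresponds to no classical link. We realize it by lifting a curve with one crossing to a triple branched cover.

Two questions are not settled here. We do not prove that the four-component link is unique. We also do not decide whether every non-split $L$--space link in $S^3$, in the original sense of large {\it positive} surgeries, has fibered exterior. For such links we prove only the weaker negative result of Theorem \ref{th:face}.

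Section \ref{s:HF} contains the splitting criterion, section \ref{s:cube} the classification, and section \ref{s:four} the construction. In section \ref{s:lattice} we prove the conjecture of \cite{GLLM}, and in section \ref{s:ex} we compute an example in $S^3$.

\subsection{}
Floer homology is taken over $\BF=\BF_2$, and `homology sphere' means integral homology sphere. A link is written $L=L_1\cup\dots\cup L_r$. Set $K_0=\{1,\dots,r\}$. For $K\subset K_0$, let $L_K$ be the corresponding sublink and $e_K=\sum_{i\in K}e_i\in\BZ^r$. A link is {\it algebraically split} if its components are null-homologous and have linking numbers zero. It is an {\it $L$--space link} if all sufficiently large positive integral surgeries are $L$--spaces. If instead a sign is prescribed for each coefficient, it is a {\it generalized $L$--space link} \cite{Liu}.

Let $\Sigma$ be the Poincar\'e sphere, oriented as the link of $x^2+y^3+z^5=0$. Then $+1$ surgery on the right-handed trefoil is $-\Sigma$, and $d(-\Sigma)=-2$. The Casson invariant is normalized by $\lambda(-\Sigma)=1$.

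\subsection{Splitting spheres}
Let $h:\BZ^r\to\BZ$ be the weight function of $L$ minus that of the unlink, see \ref{ss:review}.

\begin{theorem}\label{th:split}
Let $L$ be an algebraically split $L$--space link in a homology sphere. Then $L_i$ and $L_j$ are separated by a sphere disjoint from $L$ if and only if
$$h(s)-h(s+e_i)-h(s+e_j)+h(s+e_i+e_j)=0\quad\text{for all } s\in\BZ^r.$$
\end{theorem}

\subsection{Cubical links}
For an algebraically split link $L$ in a homology sphere $Y$, let $Y_K$ be the result of $+1$ surgery on every component of $L_K$.

\begin{definition}
The link $L$ is {\it cubical} if $Y_K$ is an $L$--space for all $K\subset K_0$. Its {\it dual} is the link formed by the surgery cores in $-Y_{K_0}$.
\end{definition}

The dual is again cubical, with surgeries $-Y_{K_0\setminus K}$. Cubical links are $L$--space links (Lemma \ref{lem:hD}).

\begin{theorem}\label{th:class}
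Let $L\subset Y$ be a nonempty cubical link with irreducible exterior. Then $r\le 4$.
\begin{itemize}
\item[(a)] If $r\le3$, then $L$ is the unknot, the trefoil, the Whitehead link or the Borromean rings in $S^3$, or the dual in $\Sigma$ of one of the last three.
\item[(b)] If $r=4$, then $\Sigma$ is a connected summand of $Y$, and the multivariable Alexander polynomial $\Delta_L$ is zero.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:four}
There is a four-component cubical link in $Y=\Sigma$ with irreducible exterior. It has $Y_{K_0}=-\Sigma$, and $Y_K=S^3$ for the fourteen nonempty proper subsets $K$.
\end{theorem}

\subsection{Fibrations}
A link exterior with zero Alexander polynomial does not fiber over the circle. This gives the following.

\begin{corollary}\label{cor:nonfib}
For every $r\ge4$ there is an irreducible $3$--manifold which does not fiber over the circle and is the exterior of both
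\begin{itemize}
\item[(a)] an $r$--component $L$--space link in $\Sigma$, and
\item[(b)] an $r$--component generalized $L$--space link in $S^3$.
\end{itemize}
\end{corollary}

The non-fibered $L$--space knots of Lidman and Watson \cite{LW} rely on torsion in homology. Here the first homology is free. For ordinary $L$--space links in $S^3$ we prove:

\begin{theorem}\label{th:face}
The closure of the $3$--braid $(\sigma_1\sigma_2)^3(\sigma_1\sigma_2^{-1})^3$ is an $L$--space link. No cohomology class which is positive on all three meridians is fibered. In particular, its Thurston norm ball has a non-fibered top-dimensional face.
\end{theorem}

\subsection{Surgeries yielding the Poincar\'e sphere}
The next statement assumes nothing about $+1$ surgeries on proper sublinks. The case $r=3$ is \cite[Conjecture 1.8]{GLLM}.

\begin{theorem}\label{th:conj}
Let $L\subset S^3$ be an algebraically split $L$--space link whose $(1,\dots,1)$--surgery is $\pm\Sigma$. Assume that $r=3$, or that at most one component is knotted. Then $L$ is the split union of a (possibly empty) unlink with the trefoil, the Whitehead link or the Borromean rings.
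\end{theorem}

\section{Heegaard Floer link homology}\label{s:HF}

\subsection{Review of $L$--space links}\label{ss:review}
Let $L$ be an algebraically split link in a rational homology sphere $Z$, and let $\fs$ be a spin$^c$ structure on $Z$. The link Floer complex $\CFL(L,\fs)$ is finitely generated and free over $R=\BF[u_1,v_1,\dots,u_r,v_r]$. The variable $u_i$ has Maslov degree $-2$ and Alexander degree $-e_i$, while $v_i$ has degrees $0$ and $e_i$. All products $u_iv_i$ induce the same operator $U$ on homology. Setting the variables to zero and summing over $\fs$, we get a complex computing $\widehat{HFL}(L)$.

Let $Z_p(L)$ be the surgery with positive integral coefficients $p=(p_1,\dots,p_r)$. Its spin$^c$ structures are labelled by pairs $(\fs,s)$ with $|s_i|\le p_i/2$. For large $p$, the part of $\CFL(L,\fs)$ in Alexander degree $s$ computes $HF^-(Z_p(L),\fs,s)$. This is the Large Surgery Theorem of \cite{MO}. (It is stated there for homology spheres; the proof applies to each $\fs$ separately.)

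Suppose that $L$ is an $L$--space link. Then this homology is $\BF[U]$, with a generator in Maslov degree $d(Z,\fs)-2H_\fs(s)$. Up to a change of coordinates, $H_\fs$ is the weight function of \cite{GN}. Set $h_\fs(s)=H_\fs(s)-\sum_i\max(0,-s_i)$, and omit $\fs$ when $Z$ is a homology sphere. For large $p$,
\begin{equation}\label{eq:d}
d(Z_p(L),\fs,s)=d(Z,\fs)+\sum_i\delta(p_i,s_i)-2h_\fs(s),
\end{equation}
where $\delta(p_i,s_i)$ is the corresponding $d$--invariant for the unknot.

Since $U$ is injective on homology, so are all $u_i$ and $v_i$. Hence $H_*(\CFL(L,\fs))$ is the module $M(H_\fs)$ with $\BF$--basis $\{z_{s,k}\}_{k\ge H_\fs(s)}$ and action
\begin{equation}\label{eq:mod}
v_iz_{s,k}=z_{s+e_i,k},\qquad u_iz_{s,k}=z_{s-e_i,k+1}.
\end{equation}
If $Z$ is a homology sphere and $r>1$, then up to a unit \cite{GN}
\begin{equation}\label{eq:alex}
\Delta_L(t)=\sum_{s}\sum_{K\subset K_0}(-1)^{|K|}H(s-e_K)\,t^s.
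\end{equation}

For knots we use the following standard consequence of the integer surgery formula.

\begin{lemma}[\cite{OS3,NW}]\label{lem:knot}
Let $J$ be a null-homologous $L$--space knot in an $L$--space $Z$. Then $Z_1(J)$ is an $L$--space if and only if $h_\fs(s)=0$ for all $\fs$ and all $s\ne0$. In this case \eqref{eq:d} holds for every $p\ge1$.
\end{lemma}

An $L$--space knot of genus $g$ in a homology sphere has $h(s)>0$ exactly for $|s|<g$. We also need two detection results.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{GLLM}}]\label{th:GLLM}
Let $L\subset S^3$ be algebraically split, with $(1,\dots,1)$--surgery $\pm\Sigma$.
\begin{itemize}
\item[(a)] If $r=2$ or $3$ and all proper sublinks are unlinks, then $L$ is the Whitehead link or the Borromean rings.
\item[(b)] If $L$ is a two-component $L$--space link, it is the Whitehead link or the split union of a trefoil and an unknot.
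\end{itemize}
\end{theorem}

\subsection{Splitting of links with two components}
Let $r=2$, and let $\zeta$ be an arc joining the components. Counting disks with the weight given by the intersection of their $\alpha$--boundary with $\zeta$ defines an $R$--linear map $\Aa$ on $\CFL(L,\fs)$ with
\begin{equation}\label{eq:A}
\partial\Aa+\Aa\partial=f,\qquad f:=u_1v_1+u_2v_2,
\end{equation}
see \cite{Ze}. The two terms of $f$ come from the two $\alpha$--boundary degenerations. The induced operator $X$ on $\widehat{HFL}(L)$ is Ni's homological action \cite{Ni3} on the sutured Floer homology of the exterior. Wang \cite{Wa} proved that a nonzero sutured Floer group is free over $\BF[X]/X^2$ if and only if some embedded sphere has odd intersection number with $\zeta$.

The lifting step in the next proof is of the kind used to prove formality in \cite{BLZ,CZZ}.

\begin{lemma}\label{lem:two}
Let $L_1\cup L_2\subset Z$ be an algebraically split $L$--space link. Assume that each $h_\fs$ is the sum of a function of $s_1$ and a function of $s_2$. Then a sphere separates $L_1$ from $L_2$.
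\end{lemma}

\begin{proof}
Fix $\fs$, and write $C=\CFL(L,\fs)$ and $H_\fs(s)=H_1(s_1)+H_2(s_2)$. Formula \eqref{eq:mod} defines modules $M(H_i)$ over $\BF[u_i,v_i]$. They are torsion free, so they have minimal graded free resolutions of length at most one. The tensor product $P$ of these resolutions has length at most two, and it resolves $N=M(H_1)\otimes_\BF M(H_2)$. By \eqref{eq:mod}, multiplication by $f$ is injective on $N$, and $N/fN=H_*(C)$.

We lift the projection $N\to H_*(C)$ to a graded chain map $g:P\to C$. Send the generators of $P_0$ to cycles representing their images. The boundary of a generator of $P_1$ then goes to a null-homologous cycle, so $g$ extends to $P_1$. The boundary of a generator of $P_2$ goes to a cycle whose degree differs from $d(Z,\fs)$ by an odd integer. There is no homology in such degrees, so $g$ extends to $P_2$.

By \eqref{eq:A}, the formula $(x,y)\mapsto g(x)+\Aa g(y)$ defines a chain map from the cone of $f:P\to P$ to $C$. It induces the isomorphism $N/fN\to H_*(C)$. Both complexes are free over $R$, so the map remains a quasi-isomorphism after all variables are set to zero. The differential of the cone then vanishes. Hence
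$$\widehat{HFL}(L,\fs)=V\oplus XV,\qquad \dim XV=\dim V>0,$$
where $V$ is the image of $P\otimes_R\BF$. Thus $\widehat{HFL}(L)$ is free over $\BF[X]/X^2$, and Wang's theorem provides a sphere. It separates, because $b_1(Z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:split}}
If the sphere exists, the identity follows from \eqref{eq:d} and the additivity of $d$.

Conversely, assume that the identity holds and that no such sphere exists. Then the boundary tori of $L_i$ and $L_j$ lie in the same irreducible summand of the exterior. By Gordon and Luecke \cite{GL}, two reducible fillings of an irreducible manifold have slopes at distance at most one. So we can fill the other $r-2$ tori, one at a time, along arbitrarily large integral slopes, keeping this summand irreducible. We obtain an $L$--space link $L_i\cup L_j$ in a rational homology sphere, and no sphere separates its components.

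By \eqref{eq:d}, each function $h_\fs$ of this link is, up to a constant, the restriction of $h$ to a plane parallel to $e_i$ and $e_j$. This contradicts Lemma \ref{lem:two}. \qed

\section{Cubical links}\label{s:cube}

\subsection{The weight function}
Let $L\subset Y$ be cubical, and set
$$D(K)=\tfrac12\big(d(Y)-d(Y_K)\big).$$
We identify $K$ with its characteristic vector $x\in\{0,1\}^r$, and regard $D$ as a polynomial in $x$ which is affine in each variable. For the dual link this function is $D(K_0)-D(K_0\setminus K)$.

\begin{lemma}\label{lem:hD}
The surgery $Y_p(L)$ is an $L$--space for all $p\in\{1,2,\dots,\infty\}^r$, and
$$h(s)=D(\{i: s_i=0\}).$$
\end{lemma}

\begin{proof}
The first claim follows one coordinate at a time from the exact triangle for the slopes $\infty$, $p_i$, $p_i+1$, in which the orders of $H_1$ add \cite{OS2}. Now apply Lemma \ref{lem:knot} to $L_i$ in a surgery on the other components. It shows that $d(Y_p(L),s)-\delta(p_i,s_i)$ is the $d$--invariant of the surgery in which $p_i$ is replaced by $1$ if $s_i=0$, and by $\infty$ otherwise. Do this for all $i$ and compare with \eqref{eq:d}.
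\end{proof}

\subsection{Edges and squares}
The following is the known case $r=1$.

\begin{lemma}\label{lem:edge}
Let $J$ be a knot in a homology sphere $Z$, such that $Z$ and $Z_1(J)$ are $L$--spaces. Then $J$ has one of three types:
\begin{itemize}
\item[(0)] $J$ is the unknot, and $Z_1(J)=Z$;
\item[(I)] $J$ is a right-handed trefoil in a ball, and $Z_1(J)=Z\#(-\Sigma)$;
\item[(II)] $Z=Z_1(J)\#\Sigma$, and $J$ is the singular fiber of order $5$ in $\Sigma$.
\end{itemize}
Duality exchanges (I) and (II). Knots of type (II) are not null-homotopic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:knot}, $J$ has genus at most one. If it is knotted, it has the knot Floer homology of a trefoil \cite{OS2}. By \cite{Gh,Ni1}, the irreducible summand of the exterior containing the boundary is a punctured torus bundle. Its monodromy has trace $1$, so it is a trefoil exterior. The only homology sphere $L$--spaces among the surgeries on the right-handed trefoil have slopes $\infty$ and $1$. This gives (I), and the mirror image gives (II). The singular fiber has order $10$ in $\pi_1(\Sigma)$.
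\end{proof}

Let $a_j=\partial D/\partial x_j$. For $j\notin K$, the value $a_j(K)$ is $0$ if $L_j\subset Y_K$ has type (0), and $1$ otherwise.

\begin{lemma}\label{lem:square}
Let $L_1\cup L_2\subset Y$ be cubical.
\begin{itemize}
\item[(a)] If $a_1=x_2$, then $L_1\subset Y_{\{2\}}$ has type (I).
\item[(b)] If $a_1=1-x_2$, then $L_1\subset Y$ has type (II).
\item[(c)] If $a_1=1$, then $L_1$ has the same type in $Y$ and in $Y_{\{2\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) we also have $a_2=x_1$, so both components are unknots in $Y$. Surgery on $L_2$ is a twist along a disk. It changes $L_1$ only inside a ball, so $L_1$ remains null-homotopic. Part (b) is (a) for the dual link. In case (c) the link is split by Theorem \ref{th:split} and Lemma \ref{lem:hD}.
\end{proof}

\subsection{The Casson invariant}
For any algebraically split link in a homology sphere, the formulas of Hoste and Cochran \cite{Ho,Co} (see also \cite{Le}) give
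\begin{equation}\label{eq:casson}
\lambda(Y_K)-\lambda(Y)=\sum_{\emptyset\neq M\subset K}c(M).
\end{equation}
Here $c(M)\in\BZ$ is the square of the triple linking number if $|M|=3$, and $c(M)=0$ if $|M|\ge4$.

For a cubical link, Lemma \ref{lem:edge} shows that $\lambda$ and $D$ change by the same amount along each edge of the cube. Hence
\begin{equation}\label{eq:D}
D(x)=\sum_{1\le|M|\le3}c(M)\prod_{i\in M}x_i.
\end{equation}

\begin{lemma}\label{lem:bool}
Let $a:\{0,1\}^n\to\{0,1\}$ be a multi-affine polynomial of degree at most two. Assume that it depends on every variable and that its quadratic coefficients are squares. Then $n\le3$. If $n=2$, the quadratic coefficient is $1$. If $n=3$, the variables can be named so that
$$a=1-x+xy+xz+\alpha y+\beta z+\epsilon yz,\qquad \epsilon\in\{0,1\},\quad \alpha+\beta+\epsilon=-1.$$
\end{lemma}

\begin{proof}
Second differences of $a$ lie in $[-2,2]$, so the quadratic coefficients are $0$ or $1$. Join two variables by an edge if their coefficient is $1$. The derivative in a variable is a constant plus the sum of its neighbors, and it takes values in $\{-1,0,1\}$. So every variable has at most two neighbors.

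Suppose that none has two. Then $a$ is a sum of nonconstant functions of disjoint sets of variables, one for each component of the graph. Their oscillations add, so there is at most one component. Thus $n\le2$, and for $n=2$ there is an edge.

Suppose that $x$ has neighbors $y$ and $z$. Then $\partial a/\partial x=y+z-1$. Hence $a=1-x$ wherever $y=z=0$, and $a=x$ wherever $y=z=1$. The derivative in a fourth variable would vanish on both these sets. As it is a constant plus a sum of variables, it would vanish identically. So $n=3$, and the formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}
By Theorem \ref{th:split} and Lemma \ref{lem:hD}, each $a_j$ depends on all of its $r-1$ variables. By \eqref{eq:D}, Lemma \ref{lem:bool} applies to it. Hence $r\le4$.

{\it Four components.} Suppose that $c(\{i,j,k\})=0$ for some triple. Lemma \ref{lem:bool} for $a_i$ gives $c(\{i,j\})+c(\{i,k\})=-1$. Adding the analogous identities for $a_j$ and $a_k$, we find that an even integer equals $-3$. So $c=1$ on all triples. Every variable can then play the role of $x$ in Lemma \ref{lem:bool}, and
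\begin{equation}
D=\sum_ix_i-\sum_{i<j}x_ix_j+\sum_{i<j<k}x_ix_jx_k.
\end{equation}
By Lemma \ref{lem:square}(b) for the sublink $L_1\cup L_2$, the knot $L_1\subset Y$ has type (II). So $\Sigma$ is a summand of $Y$. By Lemma \ref{lem:hD}, $H$ is a sum of functions of at most three variables. Therefore $\Delta_L=0$ by \eqref{eq:alex}.

{\it At most three components.} The case $r=1$ is Lemma \ref{lem:edge}. For $r=3$, Lemma \ref{lem:bool} shows that each $a_j$ has one of the forms
$$xy,\qquad (1-x)(1-y),\qquad 1-x+xy.$$
Suppose that the third occurs, and apply Lemma \ref{lem:square} to the faces of the cube. By (b), $L_j$ has type (II) at $(x,y)=(0,0)$. By (a), it has type (I) at $(1,1)$. By (c), its type is constant along the path $(0,0),(0,1),(1,1)$. This is a contradiction.

So the three numbers $c(\{i,j\})$ are all $0$ or all $-1$. It follows for $r=3$, and it is immediate for $r=2$, that $D=\prod x_i$ or $D=1-\prod(1-x_i)$. Passing to the dual if necessary, we may assume that $D=\prod x_i$. Then $Y_K\cong Y$ for $K\ne K_0$. All components are unknots, so by Theorem \ref{th:split} all proper sublinks are unlinks.

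It remains to show that $Y=S^3$. We use Scharlemann's theorem \cite[Theorem 6.1]{Sch}. Let $N$ have compressible boundary, and let $k\subset N$ be a knot with irreducible and boundary-irreducible exterior. If a nontrivial surgery on $k$ is reducible, then it has a nontrivial lens space summand.

Take for $N$ the exterior of the unlink $L\setminus L_r$, and $k=L_r$. The $+1$ surgery has torsion-free homology, so it is irreducible. That is, the cubical link $L\setminus L_r\subset Y_{\{r\}}$ has irreducible exterior, and its function $D$ is $x_1\cdots x_{r-1}$. Repeating this if $r=3$, we find that $L_1$ has irreducible exterior in $Y_{K_0\setminus\{1\}}\cong Y$. There it has type (I), by Lemma \ref{lem:square}(a). Hence $Y=S^3$ and $Y_{K_0}=-\Sigma$. Theorem \ref{th:GLLM}(a) completes the proof. \qed

\section{The link with four components}\label{s:four}

\subsection{A curve with one crossing}
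Let $C\subset S^3$ be the closure of the $2$--braid $\sigma$, and let $\bar J$ be its axis. Choose a product $B\times[0,1]$ of disk pages of $\bar J$ in which $C$ consists of two vertical arcs $\{a,b\}\times[0,1]$.

Draw in $B$ a closed curve with one double point, made of an inner loop around $a$ and an outer loop around both $a$ and $b$. Its winding numbers about $a$ and $b$ are $2$ and $1$. Resolve the double point as a negative crossing. This gives an unknot $\bar c\subset B\times[0,1]$ with blackboard framing $-1$ and $\lk(\bar c,C)=3$.

\begin{lemma}\label{lem:twist}
The $-1$ surgery on $\bar c$ turns $C\cup\bar J$ into the closure of $\sigma^5$ together with its axis.
\end{lemma}

\begin{proof}
The surgery is a twist along a disk in the interior of $B\times[0,1]$. It replaces the vertical arcs by a pure string link with linking number $2\cdot1=2$. It suffices to show that this string link is a braid, since it is then $\sigma^4$.

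This is an instance of a known fact: blackboard framed surgery on a one-crossing knot in a product gives a product \cite{Ni2}. We recall the argument. Let $P$ be $B$ minus small disks around $a$ and $b$. The Wirtinger presentation of $\pi_1(P\times[0,1]\setminus\bar c)$ adds to $\pi_1(P\times1)$ one meridian $m$, and one relation saying that $m$ commutes with the blackboard longitude. This longitude is conjugate to $m^{\pm1}w$ with $w\in\pi_1(P\times1)$. Killing it eliminates $m$ and makes the relation redundant. So $\pi_1(P\times1)$ maps isomorphically to the group of the new string link. Its exterior is therefore a product \cite[Theorem 10.2]{He}.
\end{proof}

\subsection{Proof of Theorem \ref{th:four}}\label{ss:constr}
The triple cyclic cover of $S^3$ branched along the unknot $C$ is $S^3$. The link $C\cup\bar J$ is the torus link $T(2,4)$, whose components can be interchanged. So the preimage $J$ of $\bar J$ is the closure of $\sigma^3$, the right-handed trefoil. The preimage $F$ of $B$ is its fiber, a punctured torus.

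Since $\lk(\bar c,C)=3$, the curve $\bar c$ lifts to three knots $c_1,c_2,c_3\subset F\times[0,1]$, permuted cyclically by the deck group. They miss a fiber, so $\lk(c_i,J)=0$. The two loops of the projection of $\bar c$ have monodromies $1$ and $2$ in $\BZ/3$. Hence, at each of the three preimages of the double point, the two branches belong to different lifts. So the $c_i$ project to simple closed curves in $F$, any two of which meet exactly once. The blackboard framing of $\bar c$ lifts to their surface framings.

For $I\subset\{1,2,3\}$, let $Z_I$ be the surgery on $\bigcup_{i\in I}c_i$ with these framings.

{\it All three curves.} By Lemma \ref{lem:twist}, $Z_{\{1,2,3\}}$ is the triple cyclic cover of $S^3$ branched along $T(2,5)$. This is $\Sigma$. In the coordinates of $x^2+y^3+z^5=0$, the preimage $J$ of the braid axis is $\{z=0\}$. This is the singular fiber of order $5$, and its $+1$ surgery is $S^3$.

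{\it The framings.} By symmetry, all $c_i$ have the same framing $n$, and all pairs have the same linking number $\ell$. Projection to the base gives $n+2\ell=-1$. Since $\Sigma$ is a homology sphere, $(n+2\ell)(n-\ell)^2=\pm1$. Hence $|3\ell+1|=1$, so $\ell=0$ and $n=-1$. In particular all $Z_I$ are homology spheres.

{\it One or two curves.} If $|I|\in\{1,2\}$, the curves in $I$ have at most one crossing. So they can be isotoped into distinct fibers, with the surface framing. After the surgery each of these fibers is compressed to a disk. Thus $J$ is an unknot in $Z_I$.

These disks cut the exterior of $J$ into $|I|$ pieces. Each piece is $F\times[0,1]$ with a $2$--handle attached to each side along a nonseparating curve. It is therefore a punctured manifold of Heegaard genus at most one. Being a summand of a homology sphere, it is a ball. Hence $Z_I=S^3$.

We have obtained the following table.
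$$
\begin{array}{c|ccc}
 & I=\emptyset & |I|=1,2 & |I|=3\\ \hline
Z_I & S^3 & S^3 & \Sigma\\
\text{$+1$ surgery on } J\subset Z_I & -\Sigma & S^3 & S^3
\end{array}
$$
Let $L\subset\Sigma=Z_{\{1,2,3\}}$ consist of $J$ and the three surgery cores. It is algebraically split, and $+1$ surgery on a core undoes the $-1$ surgery on $c_i$. So the table lists the sixteen manifolds $Y_K$, and $L$ is cubical.

The exterior of $L$ is that of $J\cup c_1\cup c_2\cup c_3\subset S^3$. No sphere separates $J$ from any $c_i$, since surgery on $c_i$ unknots $J$. So the exterior is irreducible. \qed

\subsection{Proof of Corollary \ref{cor:nonfib}}
Let $E$ be this exterior. By Theorem \ref{th:class}(b), $\Delta_L=0$. For a primitive class $\phi\in H^1(E;\BZ)$, with values $\phi_i$ on the meridians, the Alexander polynomial of the associated infinite cyclic cover is
\begin{equation}\label{eq:spec}
(t-1)\,\Delta_L(t^{\phi_1},\dots,t^{\phi_r}).
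\end{equation}
If $\phi$ is fibered, this is the characteristic polynomial of the monodromy, which is monic. So $E$ does not fiber.

By Lemma \ref{lem:hD}, $L\subset\Sigma$ is an $L$--space link. The table in \ref{ss:constr} also says that surgery on $J\cup c_1\cup c_2\cup c_3\subset S^3$ is an $L$--space for all slopes in $\{1,\infty\}\times\{-1,\infty\}^3$. By the exact triangle, the same holds for all rational slopes in $[1,\infty]\times[-\infty,-1]^3$. This proves the case $r=4$.

For $r>4$, attach to $J$ a chain of $r-4$ unknots, each a meridian of the preceding component. Each step is a connected sum with a Hopf link. It keeps the exterior irreducible and the Alexander polynomial zero. Large positive surgery on $J$ and the chain is a rational surgery on $J$ with slope greater than $1$, so both (a) and (b) persist. \qed

\section{Lattice cohomology and surgeries yielding $\Sigma$}\label{s:lattice}

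In this section $L\subset S^3$ is an algebraically split $L$--space link whose $(1,\dots,1)$--surgery is $\pm\Sigma$.

\subsection{Properties of the weight function}
We use the following facts from \cite[Sections 2 and 3]{GLLM}. The function $h$ is nonnegative, and $h(-s)=h(s)$. It does not increase when a coordinate moves away from zero. For $|s_i|\gg0$ it is the $h$--function of $L\setminus L_i$; we then write $s_i=\infty$.

Let $h_M$ be the $h$--function of $L_M$, with $h_\emptyset=0$. The function $h'_M=\sum_{K\subset M}(-1)^{|M\setminus K|}h_K$ has finite support in $\BZ^M$, and the coefficients in \eqref{eq:casson} are
\begin{equation}\label{eq:c}
c(M)=\sum_{s\in\BZ^M}h'_M(s).
\end{equation}
In particular $c(\{i\})\ge0$. Also $c(\{i,j\})\ge0$ if $L_j$ is unknotted, since then $h'_{ij}=h_{ij}-h_i\ge0$.

\begin{lemma}\label{lem:one}
The function $h$ takes values in $\{0,1\}$.
\end{lemma}

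\begin{proof}
Attach $2$--handles with framing $-1$ along $p_i-1$ meridians of each $L_i$. This gives a cobordism from $\pm\Sigma$ to $S^3_p(L)$ with the even negative definite form $\bigoplus_i(-A_{p_i-1})$. As for the unlink, the spin$^c$ structure with $c_1=0$ restricts to $s=0$. The inequality of \cite{OS1} gives $d(S^3_p(L),0)\ge-2+\sum_i(p_i-1)/4$. Since $\delta(p_i,0)=(p_i-1)/4$, formula \eqref{eq:d} gives $h(0)\le1$.
\end{proof}

Let $g_i$ be the genus of $L_i$. Then $h_i$ is the characteristic function of $\{|s_i|<g_i\}$. For knotted $L_i$ and $L_j$ set
$$E_{ij}=\{(s_i,s_j): |s_i|\ge g_i,\ |s_j|\ge g_j,\ h_{ij}(s_i,s_j)=1\}.$$

\begin{lemma}\label{lem:E}
If $g_i\ge1$ and $g_j=1$, then $E_{ij}\ne\emptyset$.
\end{lemma}

\begin{proof}
Otherwise $h_{ij}=\max(h_i,h_j)$. For large $p$, the knot $L_j\subset S^3_p(L_i)$ has the functions $h_{ij}(s_i,\cdot)-h_i(s_i)$, which are supported at zero. By Lemma \ref{lem:knot}, $S^3_{p,1}(L_i\cup L_j)$ is an $L$--space. Thus $L_i$ is an $L$--space knot in $S^3_1(L_j)=-\Sigma$. By \eqref{eq:d}, its $h$--function is $h_{ij}(\cdot,0)-1=0$, so it is an unknot there. Hence $S^3_{1,1}(L_i\cup L_j)=-\Sigma$, contrary to Theorem \ref{th:GLLM}(b).
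\end{proof}

\subsection{The lattice complex}
Let $r=3$. Decompose $\BR^3$ into open cells $\square=I_1\times I_2\times I_3$, where each $I_i$ is an integer or an open interval between consecutive integers. Put $s_i=I_i$ in the first case and $s_i=\infty$ in the second. Let $m_i=\sup_{x\in I_i}|x|$, and define the weight
$$w(\square)=\sum_i\binom{m_i}{2}-h(s_1,s_2,s_3)\ \ge\ -1.$$
The cells of weight at most $n$ form a finite subcomplex $S_n$. Such cubical descriptions of the surgery complex appear in \cite{Liu,GLM}.

\begin{lemma}\label{lem:S}
We have $H^1(S_n;\BF)=0$ for all $n$, and $\dim H^2(S_{-1};\BF)\le1$.
\end{lemma}

\begin{proof}
The link surgery formula \cite{MO} computes the completed $HF^-$ of the $(1,1,1)$--surgery from a complex with one factor for each cell, filtered by dimension. Since all sublinks are $L$--space links, each factor has homology $\BF[[U]]$.

In a direction $i$ where $I_i$ is an integer, the maps to the two adjacent cells induce the powers of $U$ with exponents
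$$h(s)-h(s)|_{s_i=\infty}+\max(0,\mp s_i).$$
These are exactly the differences of the weights. Up to an overall shift, the generator for $\square$ has degree $2w(\square)-\dim\square$. So the term $E_2^q$ of the spectral sequence, in degree $2n-q$, is $H^q(\BR^3,S_{n-1};\BF)$.

By parity, the only possible further differential is $d_3:E^0_3\to E_3^3$. The term $E_2^0$ has dimension at most one in each degree. For $q\ge1$, the degrees of $E_2^q$ are bounded below. Since $U$ preserves the filtration, any surviving class with $q\ge1$ is $U$--torsion. But $\pm\Sigma$ is an $L$--space, so no such class survives. This gives both claims.
\end{proof}

\subsection{Proof of Theorem \ref{th:conj}}
{\it At most one knotted component.} Here $r$ is arbitrary. All $c(M)$ are nonnegative, and their sum is $\lambda(\pm\Sigma)=\mp1$. So $c(M_0)=1$ for one set $M_0$, which has at most three elements, and all other $c(M)$ vanish.

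We claim that $h'_M=0$ for $M\ne M_0$. By induction on $|M|$, this function equals $h_M-h_{M_0}$ if $M_0\subset M$, and $h_M$ otherwise. In both cases it is nonnegative, and by \eqref{eq:c} its sum is zero. This proves the claim.

Hence $h=h_{M_0}$, and $h_K=0$ for $K\not\supset M_0$. By Theorem \ref{th:split}, $L$ is the split union of $L_{M_0}$ and an unlink, and all proper sublinks of $L_{M_0}$ are unlinks. Lemma \ref{lem:edge} or Theorem \ref{th:GLLM}(a) identifies $L_{M_0}$.

It remains to exclude two or three knotted components when $r=3$.

{\it Two knotted components.} Let $g_1\ge g_2\ge1$ and $g_3=0$. Suppose that $g_2\ge2$. Then the boundary of the square $[0,1]^2\times\{0\}$ lies in $S_{-1}$. It links the line $\{(\frac12,\frac12)\}\times\BR$, which misses $S_{-1}$ because $h_3=0$. This contradicts Lemma \ref{lem:S}.

So $g_2=1$. By \eqref{eq:c} and Lemma \ref{lem:E},
$$c(\{1\})+c(\{2\})+c(\{1,2\})=(2g_1-1)+1+\big(|E_{12}|-(2g_1-1)\big)\ge2.$$
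The other $c(M)$ are nonnegative, which contradicts \eqref{eq:casson}.

{\it Three knotted components.} If all $g_i\ge2$, then $S_{-1}$ is the $2$--skeleton of the subdivided cube $[-1,1]^3$. Its $H^2$ has dimension $8$, contrary to Lemma \ref{lem:S}.

So we may assume that $g_3=1$. By Lemma \ref{lem:E}, symmetry and monotonicity, for some choice of the two signs
$$h(\pm g_1,\infty,1)=h(\infty,\pm g_2,1)=1.$$
After reflecting coordinates of $\BR^3$, both signs are positive. Set $n=\binom{g_1}2+\binom{g_2}2-1$ and
$$Q=[g_1-1,g_1]\times[g_2-1,g_2]\times\{1\}.$$
Then $h=1$ on the four edges of $Q$, so $\partial Q\subset S_n$.

Consider the two rays leaving the point $(g_1-\frac12,g_2-\frac12,\frac12)$ in the directions $e_1$ and $e_3$. Every cell which they meet has $h=0$ and weight at least $n+1$. Their union is therefore a properly embedded line which misses $S_n$ and crosses $Q$ once. So $H^1(S_n;\BF)\ne0$, contrary to Lemma \ref{lem:S}. \qed

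\section{Example. The twisted Borromean rings}\label{s:ex}

\subsection{}
We prove Theorem \ref{th:face}. Let $\beta=(\sigma_1\sigma_2^{-1})^3$, whose closure is the Borromean rings. Let $L$ be the closure of $(\sigma_1\sigma_2)^3\beta$. All its two-component sublinks are positive Hopf links.

\medskip
{\noindent\bf A. The $L$--space property.}
By Liu's criterion \cite{Liu}, it suffices to find a positive definite framing for which the surgeries on all sublinks are $L$--spaces. Take the framing $(2,2,2)$. The proper sublinks give lens spaces.

Surgery on all of $L$ is $(1,1,1)$--surgery on the Borromean rings together with $-1$ surgery on the braid axis $A$. The first step gives $-\Sigma$. There the Seifert longitude of $A$ differs from the old one by three meridians, and the coefficient on $A$ becomes $-4$.

The rotation of order three about $A$ permutes the Borromean rings and extends to $-\Sigma$, with fixed set $A$. By \cite{DL} it is conjugate to an isometry. The isometry group of $\Sigma$ is $SO(3)$, in which all elements of order three are conjugate. So $A$ is the singular fiber of order $3$. The regular fiber has slope $10/3$ on it in $\Sigma$, hence slope $-10/3$ in $-\Sigma$. This slope has distance $2$ from $-4$.

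Thus $S^3_{2,2,2}(L)$ is a rational homology sphere which is Seifert fibered over $S^2(2,2,5)$. It is spherical, and hence an $L$--space \cite{OS2}.

\medskip
{\noindent\bf B. The Alexander polynomial.}
Let $G$ be the reduced Gassner representation of the pure $3$--braid group, and set $T=t_1t_2t_3$ and $\Pi=\prod_i(t_i-1)$. Up to a unit, $\det(1-G(\gamma))$ is $T-1$ times the Alexander polynomial of the closure of $\gamma$ \cite{Bi}. The full twist acts as the scalar $T$. Also $\det G(\beta)=1$, since $\beta$ has linking numbers zero.

The Borromean rings have Alexander polynomial $\Pi$. By cyclic symmetry,
$$2-\tr G(\beta)=\pm T^k(T-1)\Pi$$
for some $k$. To fix the unit, put all $t_i=t$. The Burau matrix of $\sigma_1\sigma_2^{-1}$ has determinant $1$ and trace $y=1-t-t^{-1}$. So the left side becomes
$$2-(y^3-3y)=(2-y)(1+y)^2=t^{-3}(t^3-1)(t-1)^3,$$
and the unit is $T^{-1}$. Therefore $\det(1-TG(\beta))=(T-1)^2+(T-1)\Pi$, and
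$$\Delta_L=T-1+\Pi=2t_1t_2t_3-(t_1t_2+t_1t_3+t_2t_3)+(t_1+t_2+t_3)-2.$$
If all $\phi_i$ are positive, the polynomial \eqref{eq:spec} has leading coefficient $2$. So $\phi$ is not fibered. \qed

\end{document}
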